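\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pclaim}[theorem]{Claim}
\newtheorem*{tight}{Tight Cut Lemma}
\newtheorem*{formal}{Formal Statement of the Bottleneck Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\clamp}[2]{\langle #1\rangle_{#2}}

\title[Tight Cut Lemma for Arbitrary Porosity]
{The Tight Cut Lemma for Cuts of Arbitrary Porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
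The {\em porosity} of a cut is the largest number of its edges that lie in one
perfect matching. We call a cut a {\em bottleneck} if its porosity is smaller
than the size of either shore. The bottlenecks of porosity one are the
non-trivial tight cuts, and the Tight Cut Lemma of Edmonds, Lov\'asz, and
Pulleyblank says that a brick has none. We extend this result to every
porosity. A graph with a perfect matching and at least $2m+4$ vertices has a
bottleneck of porosity at most $m$ if and only if it has a separator of at most
$m+1$ vertices or an explicit Tutte-type obstruction of surplus at most $m$.
It follows that the existence of such a cut can be decided in polynomial time
for each fixed $m$, and that the problem is NP-complete when $m$ is part of the
input. We also prove that every bottleneck of a $(2k+1)$-connected
$2k$-factor-critical graph has porosity at least $2k$. This is best possible,
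and the case $k=1$ gives the Tight Cut Lemma.
\end{abstract}

\maketitle

\section{Introduction}

The theory of bricks rests on the following result of Edmonds, Lov\'asz, and
Pulleyblank~\cite{ELP}.

\begin{tight}
A brick has no non-trivial tight cut.
\end{tight}

A graph is {\em $r$-factor-critical} if a perfect matching remains after the
removal of any $r$ vertices; see Favaron~\cite{Favaron}. A {\em brick} is a
$3$-connected $2$-factor-critical graph. For a set $S$ of vertices of a graph
with a perfect matching, the {\em porosity} of the cut $\delta(S)$ is
\[
 \mu(S):=\max\{\,|M\cap\delta(S)| : M \text{ is a perfect matching}\,\}.
\]
The cut is {\em tight} if $\mu(S)=1$, and {\em trivial} if one of its shores
$S$ and $S^c$ is a single vertex. The lemma identifies the non-bipartite graphs
at which the tight cut decomposition stops, and it underlies the descriptions
of the perfect matching polytope~\cite{ELP} and the matching
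lattice~\cite{Lovasz}.

The original proof uses linear programming. Graph theoretic proofs were found
by Szigeti~\cite{Szigeti}, by Kita~\cite{Kita}, and by Carvalho, Lucchesi, and
Murty~\cite{CLM}. The result is often stated as follows: a matching covered
graph with a non-trivial tight cut has a non-trivial barrier or a
$2$-separation. Chen, Feng, Lu, Lucchesi, and Zhang~\cite{CFLLZ} confirmed a
conjecture from~\cite{CLM} by showing that an associated cut can be chosen so
as not to cross the given one; see also Zhao and Chen~\cite{ZC}. Recently, Lu
and Dong~\cite{LD} described all non-trivial tight cuts of matching covered
graphs.

All of these results concern porosity one. Cuts of larger porosity are the
basis of Norine's perfect matching width~\cite{Norine}. Their structure has
been studied mainly in bipartite graphs, by Hatzel, Rabinovich, and
Wiederrecht~\cite{HRW} and by Giannopoulou, Hatzel, and
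Wiederrecht~\cite{GHW}. To our knowledge, no counterpart of the Tight Cut Lemma
for larger porosity was known in general graphs.

This paper gives one for every porosity. Clearly
$\mu(S)\le\min\{|S|,|S^c|\}$. We call $\delta(S)$ a {\em bottleneck} if this
inequality is strict, that is, if every perfect matching has an edge inside
each shore. The bottlenecks of porosity one are exactly the non-trivial tight
cuts. Our main result determines which graphs have a bottleneck of small
porosity.

\begin{theorem}[Bottleneck Theorem]\label{thm:main}
Let $m\ge 0$ be an integer, and let $G$ be a graph with a perfect matching and
at least $2m+4$ vertices. Then $G$ has a bottleneck of porosity at most $m$ if
and only if at least one of the following holds.
\begin{enumerate}
\item There is a set $X$ of at most $m+1$ vertices such that $G-X$ is
disconnected.
\item There are a set $B$ of vertices and $q\ge1$ odd components of $G-B$ such
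that $|B|-q\le m$ and more than $|B|-q$ vertices lie outside $B$ and these $q$
components.
\end{enumerate}
\end{theorem}

The bound on the number of vertices loses nothing, because both shores of a
bottleneck of porosity $m$ have at least $m+2$ vertices. For $m=1$ we recover
the theorem of Edmonds, Lov\'asz, and Pulleyblank (Remark~\ref{rem:elp}).
Theorem~\ref{thm:main} extends it in a different direction
from~\cite{CFLLZ,LD}: it applies to every porosity and every graph with a
perfect matching, and it makes no assertion about crossing.

The Tight Cut Lemma itself is the first case of the following statement.

\begin{theorem}[Higher Tight Cut Lemma]\label{thm:higher}
Let $k\ge1$, and let $G$ be $(2k+1)$-connected and $2k$-factor-critical. Then
every $S\subseteq V(G)$ satisfies
\[
 \mu(S)\ge
 \begin{cases}
  \min\{|S|,\,|S^c|,\,2k+1\} & \text{if $|S|$ is odd},\\
  \min\{|S|,\,|S^c|,\,2k\}   & \text{if $|S|$ is even}.
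 \end{cases}
\]
\end{theorem}

Extending $k$ disjoint edges of the cut to a perfect matching gives only about
half of this bound. Both hypotheses and both bounds are sharp
(Remark~\ref{rem:sharp}). The proof gives a further statement, which
strengthens the Tight Cut Lemma already for bricks.

\begin{theorem}\label{thm:delete}
Let $k\ge1$, let $G$ be a $(2k+1)$-connected graph with a perfect matching, and
let $S\subseteq V(G)$ satisfy $|S|,|S^c|\ge 2k$. Then there is a set $X$ of
$2k$ vertices, with $|X\cap S|$ even, such that every perfect matching of $G-X$
has at most $\mu(S)-2k$ edges in $\delta(S)$.
\end{theorem}

Thus the porosity of {\em every} non-trivial cut of a brick can be lowered by
at least two by removing two vertices from one shore. The Tight Cut Lemma is
the consequence that this porosity is not one. Finally,
Theorem~\ref{thm:main} settles the complexity of detecting a bottleneck.

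\begin{theorem}\label{thm:complexity}
For each fixed $m$, one can decide in polynomial time whether a graph with a
perfect matching has a bottleneck of porosity at most $m$. If $m$ is part of
the input, this problem is NP-complete.
\end{theorem}

Like Edmonds, Lov\'asz, and Pulleyblank, we start from an optimal dual solution
to the problem of maximizing $|M\cap\delta(S)|$. The theorem of Cunningham and
Marsh~\cite{CM} lets us take it integral, with parities that distinguish the
two shores. Two further ideas are borrowed. Making the odd sets factor-critical
comes from Edmonds' weighted matching algorithm~\cite{Edmonds}, and reading
structure from level sets is in the spirit of Seb\H{o}'s work on
potentials~\cite{Sebo}. The main new step is Lemma~\ref{lem:layer}, which
bounds the total surplus of all level sets within each odd set.

Section~\ref{sec:pre} fixes the notation, proves the easy direction of
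Theorem~\ref{thm:main}, and states the classical theorems that we use.
Section~\ref{sec:pot} develops the structure of the dual solutions.
Theorems~\ref{thm:higher} and~\ref{thm:delete} are proved in
Section~\ref{sec:higher}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and
Theorem~\ref{thm:complexity} in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Definitions}

\subsubsection{General Statements}
Graphs are finite. Parallel edges affect none of our statements, so we take
graphs to be simple. Throughout, $G=(V,E)$ is a graph with a perfect matching,
and $n:=|V|$. For $X\subseteq V$, we write $X^c$ for $V\setminus X$, $N(X)$ for
the set of vertices of $X^c$ with a neighbor in $X$, and $\delta(X)$ for the
set of edges between $X$ and $X^c$. These edges {\em leave} $X$. An edge with
both ends in $X$ is {\em inside} $X$. A cut is always considered together with
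its two shores. A {\em separator} is a set $X$, possibly empty, such that $G-X$
is disconnected. {\em Factor-critical} means $1$-factor-critical; this includes
the graph with one vertex.

A family of sets is {\em laminar} if any two members are disjoint or one
contains the other. For a function $f$ and a finite set $X$, we put
$f(X):=\sum_{x\in X}f(x)$.

\subsubsection{Barrier Systems}
A {\em barrier system} is a pair $(B,\calO)$, where $B\subseteq V$ and $\calO$
is a nonempty family of pairwise disjoint odd subsets of $B^c$ such that
$N(D)\subseteq B$ for all $D\in\calO$. Its {\em surplus} is $|B|-|\calO|$. Its
{\em residue} is the set $R$ of vertices that lie neither in $B$ nor in a
member of $\calO$. It is {\em proper} if $|R|>|B|-|\calO|$.

Each member of $\calO$ contains an odd component of $G-B$. Replacing the member
by that component preserves the surplus and does not shrink the residue. Hence
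condition (ii) of Theorem~\ref{thm:main} holds if and only if $G$ has a proper
barrier system of surplus at most $m$.

A perfect matching $M$ {\em fits} $(B,\calO)$ if no edge of $M$ is inside $B$
and exactly one edge of $M$ leaves each member of $\calO$.

\subsection{Fundamental Properties}
Every perfect matching $M$ satisfies $|M\cap\delta(S)|\equiv|S|\pmod 2$, and so
$\mu(S)\equiv|S|\pmod2$.

\begin{lemma}\label{lem:system}
Let $(B,\calO)$ be a barrier system with surplus $\sigma$ and residue $R$.
\begin{enumerate}
\item\label{it:sys:cut} We have $0\le\mu(R)\le\sigma$. If the system is proper,
then $\delta(R)$ is a bottleneck and $B$ is a separator.
\item\label{it:sys:fit} If a perfect matching fits the system and has an edge
inside $R$, then the system is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
A perfect matching joins each member of $\calO$ to at least one vertex of $B$.
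As $N(R)\subseteq B$, at most $\sigma$ of its edges leave $R$. If the system is
proper, then $|R|>\sigma$ and $|R^c|\ge|B|+|\calO|>\sigma$, and $B$ separates
$R$ from the members of $\calO$. This proves~\ref{it:sys:cut}. A fitting
perfect matching joins exactly $\sigma$ vertices of $B$ to $R$. If it also has
an edge inside $R$, then $|R|\ge\sigma+2$.
\end{proof}

\begin{lemma}\label{lem:sep2cut}
If $G$ has a separator $X$ with $|X|=x$, and $n\ge2x+2$, then $G$ has a
bottleneck of porosity at most $\max\{x-1,0\}$.
\end{lemma}

\begin{proof}
Partition $X^c$ into sets $L$ and $L'$ with no edge between them and
$1\le|L|\le|L'|$. If $x=0$, take $\delta(L)$. Let $x\ge1$. If
$L\subseteq S\subseteq L\cup X$, then every edge of $\delta(S)$ meets $X$, so
$\mu(S)\le x$. If also $|S|\equiv x+1\pmod2$, then $\mu(S)\le x-1$.
When $|L|\le x+1$, choose such an $S$ with $|S|=x+1$. Otherwise, choose one
with $|S|\in\{|L|,|L|+1\}$. In either case, both shores have at least $x+1$
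vertices.
\end{proof}

\subsection{Classical Theorems on Matchings}
The following two theorems can be found in Schrijver~\cite[Chapters 24
and~25]{Schrijver}. The first is a standard form of Tutte's theorem, which is
the case $L=V(H)$.

\begin{theorem}\label{thm:tutte}
Let $H$ be a graph and $L\subseteq V(H)$. Then $H$ has a matching covering $L$
if and only if, for each $Y\subseteq V(H)$, at most $|Y|$ odd components of
$H-Y$ are contained in $L$.
\end{theorem}

\begin{theorem}[Cunningham and Marsh~\cite{CM}]\label{thm:cm}
Let $\gamma\colon E\to\mathbb{Z}_{\ge0}$. There are nonnegative integers $y_v$,
for $v\in V$, and $z_D$, for odd sets $D\subseteq V$, such that
$\{D:z_D>0\}$ is laminar,
\[
 y_u+y_v+\sum_{D\supseteq\{u,v\}}z_D\ge\gamma(uv)\qquad\text{for all }uv\in E,
\]
and $\sum_v y_v+\sum_D z_D(|D|-1)/2$ is the maximum $\gamma$-weight of a
matching.
\end{theorem}

\section{Structure of Potentials}\label{sec:pot}

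In this section we fix a bottleneck $\delta(S)$, and put $T:=S^c$ and
$m:=\mu(S)$. For distinct vertices $u$ and $v$, adjacent or not, let $w(uv):=1$
if they lie in different shores, and $w(uv):=0$ otherwise. We also fix a
perfect matching $M$ with $w(M)=m$. It has an edge inside $S$ and an edge
inside $T$.

\begin{definition}
Let $p\colon V\to\mathbb{Z}$ be odd on $S$ and even on $T$. Let $\calL$ be a
finite laminar family of odd subsets of $V$, with repetitions allowed. For
distinct $u,v\in V$, let $\lambda(u,v)$ be the number of members of $\calL$
that contain both, and put
\[
 h(uv):=p(u)+p(v)+2\lambda(u,v).
\]
The pair $(p,\calL)$ is a {\em potential} if $h(uv)\ge w(uv)$ for all
$uv\in E$. Its {\em value} is $p(V)+\sum_{D\in\calL}(|D|-1)$. It is
{\em optimal} if its value is $m$.
\end{definition}

Note that $h(uv)\equiv w(uv)\pmod2$ for all pairs. Adding singletons to $\calL$
changes neither $h$ nor the value.

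\begin{lemma}\label{lem:dual}
The following hold.
\begin{enumerate}
\item\label{it:dual:weak} For any potential and any partition $P$ of $V$ into
pairs, $h(P)$ is at most the value. In particular, every potential has value at
least $m$.
\item\label{it:dual:exist} An optimal potential exists.
\item\label{it:dual:slack} For an optimal potential, $h(uv)=w(uv)$ for all
$uv\in M$, and exactly one edge of $M$ leaves each member of $\calL$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e_D$ denotes the number of pairs of $P$ inside $D$, then
$h(P)=p(V)+\sum_{D\in\calL}2e_D$ and $2e_D\le|D|-1$. Together with
$m=w(M)\le h(M)$, this gives~\ref{it:dual:weak}. The case of equality
gives~\ref{it:dual:slack}.

For~\ref{it:dual:exist}, let $\gamma$ be $2n-1$ on the edges inside $S$ and
$2n$ on the other edges. A perfect matching $M'$ has $\gamma$-weight
$n^2-(|S|-w(M'))/2$, and any other matching has weight at most $n^2-2n$. So the
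maximum weight is $n^2-(|S|-m)/2$. Take $y$ and $z$ from
Theorem~\ref{thm:cm}. Let $\calL$ contain $z_D$ copies of each $D$, and let
$p(v):=2(y_v-n)+\chi(v)$, where $\chi$ is the indicator function of $S$. For
$uv\in E$,
\[
 h(uv)\ge2\gamma(uv)-4n+\chi(u)+\chi(v)=w(uv).
\]
The value is $2\bigl(n^2-(|S|-m)/2\bigr)-2n^2+|S|=m$.
\end{proof}

\begin{definition}
An optimal potential is {\em rooted} at an edge $aa'\in M$ if $p(a)=p(a')=0$.
In that case $a,a'\in T$, and $\lambda(a,a')=0$ by
Lemma~\ref{lem:dual}~\ref{it:dual:slack}.
\end{definition}

The root can be placed at any edge of $M$ inside $T$. In particular, rooted
potentials exist.

\begin{lemma}\label{lem:reroot}
Let $(p,\calL)$ be optimal, let $dd'\in M$ be inside $T$ with $p(d)\le p(d')$,
and put $j:=-p(d)$. Then there is an optimal potential $(p',\calL')$, rooted at
$dd'$, with
\[
 p'(v)=p(v)-j+2\min\{j,\lambda(v,d)\}\qquad\text{for all }v\ne d.
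\]
\end{lemma}

\begin{proof}
The number $j$ is even. Since $p(d)+p(d')+2\lambda(d,d')=0$, we have
$j\ge\lambda(d,d')\ge0$. Add $j$ copies of $\{d\}$ to $\calL$, and let
$D_1\supseteq\dots\supseteq D_j$ be the $j$ largest members that contain $d$,
counted with repetition. For each $i$, replace $D_i$ by the odd set $D_i^c$,
increase $p$ by one on $D_i$, and decrease $p$ by one on $D_i^c$. Each such step
preserves the function $h$ and the value. As $j$ is even, the final function
$p'$ has the same parities as $p$.

The sets $D_i^c$ form a chain. A member that was not replaced is, for each $i$,
contained in $D_i$ or disjoint from $D_i$. Hence the new family is laminar, and
we have an optimal potential. A vertex $v\ne d$ lies in exactly
$\min\{j,\lambda(v,d)\}$ of the sets $D_i$, which gives the formula. Finally,
$p'(d)=p(d)+j=0$ and $p'(d')=p(d')+p(d)+2\lambda(d,d')=0$.
\end{proof}

Given a potential and an integer $i\ge1$, call $u$ and $v$ equivalent if $u=v$
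or $\lambda(u,v)\ge i$. By laminarity, this is an equivalence relation. The
class of $u$ is the $i$-th largest member of $\calL$ that contains $u$, or
$\{u\}$ if fewer than $i$ members contain $u$.

\begin{definition}
These classes are the {\em nodes of level $i$}. Nodes of different levels are
regarded as different, even if they are equal as sets. Let $D$ be a node of
level $i$. Its {\em descendants} are the nodes of level at least $i$ that are
contained in $D$, including $D$ itself. Its {\em children} are its descendants
of level $i+1$. Let $H_D$ be the graph obtained from $G[D]$ by contracting each
child to one vertex. The potential is {\em critical} if $H_D$ is
factor-critical for every node $D$.
\end{definition}

We use the following observations freely. Every node is odd, and all nodes of
sufficiently large level are singletons. The non-singleton nodes are exactly
the non-singleton members of $\calL$, counted with repetition. If $D$ has level
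$i$, then $\lambda(u,v)=i$ for $u$ and $v$ in different children of $D$, and
$\lambda(u,v)\le i-1$ for $u\in D$ and $v\notin D$. For an optimal potential,
exactly one edge of $M$ leaves each node. Hence $M$ has an edge inside every
non-singleton node.

\begin{lemma}\label{lem:separator}
Let $(p,\calL)$ be rooted, and let $U$ be a node of level one that contains a
vertex with negative $p$. Then
\[
 X_U:=\{v\in U:p(v)\ge0\}\cup\{v\in U^c:p(v)\ge1\}
\]
is a separator.
\end{lemma}

\begin{proof}
The set $U\setminus X_U$ is nonempty by assumption. The ends of the root edge
lie in different nodes of level one, so one of them is in $U^c\setminus X_U$.
If $u\in U\setminus X_U$ and $v\in U^c\setminus X_U$, then
$h(uv)=p(u)+p(v)<0$, and so $uv\notin E$.
\end{proof}

The lemmas so far suffice for Section~\ref{sec:higher}. The rest of this
section prepares for Section~\ref{sec:main}.

\begin{lemma}\label{lem:raise}
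For every optimal potential $(p,\calL)$, there is a critical optimal potential
$(p',\calL')$ with $p'\ge p$. If the former is rooted, then so is the latter.
\end{lemma}

\begin{proof}
Suppose that $H_D$ is not factor-critical for some node $D$. Then $H_D$ has an
odd number of vertices, at least three, and $D\in\calL$. For some vertex $x$,
the graph $H_D-x$ has no perfect matching. By Tutte's theorem and parity, there
is a set $\calB\ni x$ of children such that $H_D-\calB$ has at least
$|\calB|+1$ odd components. Choose $\calB$ maximal with this property. Then
every component is odd, since a vertex of an even component could be added to
$\calB$. Let $K_1,\dots,K_q\subseteq D$ be the vertex sets in $G$ that
correspond to the components. They are odd, and $q\ge|\calB|+1$.

After adding singletons, we may assume that each $C\in\calB$ belongs to
$\calL$. Remove from $\calL$ one copy of $D$ and one copy of each $C\in\calB$,
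and add $K_1,\dots,K_q$. Increase $p$ by two on $\bigcup\calB$. Every member of
$\calL$ contains $D$, is disjoint from $D$, or lies within a child of $D$.
Therefore the new family is laminar. For an edge $uv$, the number $h(uv)$
changes as follows.
\begin{itemize}
\item If $uv$ is not inside $D$, then it does not decrease.
\item If $uv$ is inside some $C\in\calB$, then it changes by $4-4=0$.
\item If $uv$ is any other edge inside $D$ with an end in $\bigcup\calB$, then
it changes by at least $2-2=0$.
\item Otherwise $uv$ is inside some $K_l$, and it does not change.
\end{itemize}
So we obtain a potential. Its value changes by
\[
 2\sum_{C\in\calB}|C|-(|D|-1)-\sum_{C\in\calB}(|C|-1)+\sum_{l=1}^q(|K_l|-1)
 =|\calB|+1-q\le0.
\]
By Lemma~\ref{lem:dual}~\ref{it:dual:weak}, it is again optimal. This operation
increases $p(V)$, which never exceeds $m$. Repeating it therefore ends with a
critical optimal potential.

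If $p(a)=p(a')=0$ for $aa'\in M$, then the three terms on the left of
$p'(a)+p'(a')+2\lambda'(a,a')=0$ are nonnegative, where $\lambda'$ refers to
$\calL'$. Hence $p'(a)=p'(a')=0$.
\end{proof}

We now attach odd sets to each level set of $p$.

\begin{definition}
For an integer $t$, a node $D$ of level $i$ is {\em $t$-low} if
\[
 p(v)\le-t-2(i-1)\qquad\text{for all }v\in D.
\]
For a node $D$ of level $i$ and for $t\ge2-i$, let $\calO_t(D)$ be the family
of topmost $t$-low descendants of $D$. These are the $t$-low descendants of $D$
that are not descendants of another such node; they are pairwise disjoint. Put
\[
 \sigma_t(D):=|\{v\in D:p(v)\ge t\}|-|\calO_t(D)|.
\]
\end{definition}

\begin{lemma}\label{lem:low}
Let $D$ be a node of level $i$, and let $t\ge2-i$.
\begin{enumerate}
\item\label{it:low:yes} If $D$ is $t$-low, then $p<t$ on $D$, $p\ge t$ on
$N(D)$, and $\sigma_t(D)=-1$.
\item\label{it:low:no} If $D$ is not $t$-low, then
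$\sigma_t(D)=\sum_C\sigma_t(C)$, where $C$ ranges over the children of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be $t$-low. As $t\ge2-i$, we have $-t-2(i-1)\le t-2$. If $uv\in E$ with
$v\in D$ and $u\notin D$, then $p(u)\ge-p(v)-2(i-1)\ge t$. The other assertions
follow from the definitions.
\end{proof}

Since $p$ is bounded, $\sigma_t(D)=0$ for all large $t$. Define the {\em cost}
of a node $D$ of level $i$ by
\[
 c(D):=\sum_{v\in D}\bigl(p(v)+i-1\bigr)+\sum_{D'}(|D'|-1),
\]
where $D'$ ranges over the descendants of $D$. For an optimal potential, the
definition gives
\begin{equation}\label{eq:cost}
 \sum_{D\text{ of level }1}c(D)=m
 \qquad\text{and}\qquad
 \sum_{C\text{ child of }D}c(C)=c(D)+1.
\end{equation}
For the second identity, note that passing from $D$ to its children adds $|D|$
to the first sum in the cost and removes $|D|-1$ from the second.

The following inequality is the main tool of the paper.

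\begin{lemma}\label{lem:layer}
For a critical optimal potential, every node $D$ of level $i$ satisfies
\[
 \sum_{t\ge2-i}\sigma_t(D)\le c(D).
\]
\end{lemma}

\begin{proof}
For an integer $r\ge0$, put $\clamp{x}{r}:=\max\{-r,\min\{r,x\}\}$. This is an
odd nondecreasing function of $x$. Hence
\begin{equation}\label{eq:clamp}
 x+y\ge0\quad\text{implies}\quad\clamp{x}{r}+\clamp{y}{r}\ge0.
\end{equation}
We prove that, for every node $D$ of level $i$, every $r\ge0$, and every
$v\in D$,
\begin{equation}\label{eq:induct}
 \sum_{t\ge r+2-i}\sigma_t(D)\le c(D)-\clamp{p(v)+i-1}{r}.
\end{equation}
The lemma is the case $r=0$. We treat singletons directly, and the other nodes
by downward induction on the level.

By monotonicity, we may assume that $v$ maximizes $p$ on $D$. Put
$g:=p(v)+i-1$. Then $D$ is $t$-low exactly when $t\le-g+1-i$. Suppose that
$r<-g$, and replace $r$ by $r+1$. The left side of~\eqref{eq:induct} loses the
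term $\sigma_{r+2-i}(D)$, which equals $-1$ by
Lemma~\ref{lem:low}~\ref{it:low:yes}. The right side changes from $c(D)+r$ to
$c(D)+r+1$. Both sides thus increase by one. We may therefore assume that
$r\ge-g$. Then $\clamp{g}{r}=\min\{r,g\}$, and $D$ is not $t$-low for any $t$
in the sum.

If $D=\{v\}$, then no descendant of $D$ is $t$-low for these $t$. The left side
counts the integers $t$ with $r+2-i\le t\le p(v)$, so it equals
$\max\{g-r,0\}$. Since $c(D)=g$, equality holds in~\eqref{eq:induct}.

Now let $|D|>1$, and let $C_0$ be the child that contains $v$. As $H_D$ is
factor-critical, there is a set $F$ of edges of $G$ that forms a perfect
matching of $H_D-C_0$. For each child $C\ne C_0$, let $v_C$ be the vertex of
$C$ covered by $F$, and let $v_{C_0}:=v$. Apply the induction hypothesis to
each child $C$, with parameter $r+1$ and vertex $v_C$. The range of $t$ is
unchanged. By Lemma~\ref{lem:low}~\ref{it:low:no} and~\eqref{eq:cost},
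\[
 \sum_{t\ge r+2-i}\sigma_t(D)\le c(D)+1-\sum_C\clamp{p(v_C)+i}{r+1}.
\]
Each edge $xy\in F$ satisfies $(p(x)+i)+(p(y)+i)=h(xy)\ge0$.
By~\eqref{eq:clamp}, the children other than $C_0$ together contribute a
nonnegative amount to the last sum. The child $C_0$ contributes
$\clamp{g+1}{r+1}=\min\{r,g\}+1$. This proves~\eqref{eq:induct}.
\end{proof}

\section{A Proof of the Higher Tight Cut Lemma}\label{sec:higher}

Theorems~\ref{thm:higher} and~\ref{thm:delete} both come from one lemma.

\begin{lemma}\label{lem:delete}
Let $G$ be $(2k+1)$-connected, and let $\delta(S)$ be a bottleneck. Then there
is a set $X$ of $2k$ vertices, with $|X\cap S|$ even, such that every perfect
matching of $G-X$ has at most $\mu(S)-2k$ edges in $\delta(S)$.
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:pot}, and take a rooted potential. Let
$ss'\in M$ be inside $S$. The numbers $p(s)$ and $p(s')$ are odd and their sum
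is at most zero, so we may assume that $p(s)<0$. Let $U$ be the node of level
one that contains $s$. By Lemma~\ref{lem:separator}, $X_U$ is a separator.
Hence $|X_U|\ge2k+1$.

Any two vertices $u,v\in X_U$ satisfy $h(uv)\ge1$. Indeed, $p$ is nonnegative
on $X_U$, and either both vertices are in $U$, so that $\lambda(u,v)\ge1$, or
one of them has $p\ge1$. If $u$ and $v$ lie in the same shore, then $h(uv)$ is
even, and so $h(uv)\ge2$.

Among $2k+1$ vertices of $X_U$ we can choose a set $P$ of $k$ disjoint pairs,
each within one shore. Let $X$ be their union. For a perfect matching $M'$ of
$G-X$, Lemma~\ref{lem:dual}~\ref{it:dual:weak} gives
\[
 w(M')+2k\le h(M')+h(P)\le\mu(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
If $\delta(S)$ is a bottleneck, apply Lemma~\ref{lem:delete}. Otherwise one
shore has exactly $\mu(S)$ vertices, and any $2k$ of them can serve as $X$.
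\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The minimum degree is at least $2k+1$, so $G$ has $k$ disjoint edges, and these
extend to a perfect matching. Thus $\mu$ is defined. If $\delta(S)$ is not a
bottleneck, there is nothing to prove. Otherwise take $X$ from
Lemma~\ref{lem:delete}. As $G-X$ has a perfect matching, $\mu(S)\ge2k$. If
$|S|$ is odd, then $\mu(S)\ge2k+1$ by parity.
\end{proof}

\begin{remark}\label{rem:sharp}
The connectivity in Theorem~\ref{thm:higher} cannot be lowered. Join a clique
of size $2k$ completely to two disjoint cliques of size $2k+2$. Removing $2k$
vertices leaves either two even cliques or a graph of even order with a
Hamiltonian path. So this graph is $2k$-factor-critical, and it is
$2k$-connected. By Lemma~\ref{lem:sep2cut}, it has a bottleneck of porosity at
most $2k-1$.

Next, let $q\ge1$ and $\sigma\ge1$. Join a clique $B$ of size $q+\sigma$
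completely to an independent set of size $q$ and to a clique $R$ of size
$\sigma+2$. The result is $(q+\sigma)$-connected. After the removal of an even
number of vertices not exceeding $\sigma$, we can match what remains of the
independent set into $B$, and an even clique is left. By
Lemma~\ref{lem:system}, $\delta(R)$ is a bottleneck of porosity at most
$\sigma$. The choice $\sigma=2k-1$ shows that $(2k-2)$-factor-criticality does
not suffice, however high the connectivity is. The choices $\sigma=2k$ and
$\sigma=2k+1$ show that both bounds are attained by bottlenecks.
\end{remark}

\section{A Proof of the Bottleneck Theorem}\label{sec:main}

\subsection{General Statements}
In the language of Section~\ref{sec:pre}, Theorem~\ref{thm:main} reads as
follows.

\begin{formal}
Let $G$ have a perfect matching, let $m\ge0$, and let $n\ge2m+4$. Then $G$ has
a bottleneck of porosity at most $m$ if and only if it has a separator of size
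at most $m+1$ or a proper barrier system of surplus at most $m$.
\end{formal}

Sufficiency follows from Lemmas~\ref{lem:system} and~\ref{lem:sep2cut}. For
necessity, let $\delta(S)$ be a bottleneck of porosity at most $m$. Decreasing
$m$ only strengthens the conclusion, so we assume that $\mu(S)=m$. We use the
notation of Section~\ref{sec:pot}.

Fix an edge $ss'\in M$ inside $S$. Every optimal potential has
$\min\{p(s),p(s')\}\le-1$, because these two odd numbers have sum at most zero.
Choose
\begin{quote}
a rooted potential $(p,\calL)$ for which $\min\{p(s),p(s')\}$ is as large as
possible,
\end{quote}
where the root edge is also allowed to vary. By Lemma~\ref{lem:raise}, we may
assume that this potential is critical. Let $aa'$ be its root edge, assume that
$p(s)\le-1$, and put
\[
 Z:=\{v\in V:p(v)\ge1\}.
\]
Section~\ref{sec:main:low} treats the case in which some node is $1$-low, and
Section~\ref{sec:main:nolow} treats the case in which none is.

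\subsection{When there exists a $1$-low node}\label{sec:main:low}

\begin{lemma}\label{lem:caselow}
If some node is $1$-low, then $G$ has a proper barrier system of surplus at
most $m$.
\end{lemma}

\begin{proof}
For $t\ge1$, let $B_t:=\{v\in V:p(v)\ge t\}$, and let $\calO_t$ be the union of
the families $\calO_t(D)$ over the nodes $D$ of level one. By
Lemma~\ref{lem:low}~\ref{it:low:yes}, the members of $\calO_t$ are disjoint odd
subsets of $B_t^c$ whose neighbors lie in $B_t$. Since $G$ has a perfect
matching, $|B_t|-|\calO_t|\ge0$. Lemma~\ref{lem:layer} and~\eqref{eq:cost} give
\[
 \sum_{t\ge1}\bigl(|B_t|-|\calO_t|\bigr)\le m.
\]
As $\calO_1\ne\emptyset$, the pair $(B_1,\calO_1)$ is a barrier system of
surplus at most $m$.

An edge inside $B_1$ has $h\ge2$, so it is not in $M$. Hence $M$ fits the
system. We have $p\ge1$ on $B_1$ and $p\le-1$ on the members of $\calO_1$, so
$aa'$ is inside the residue. By Lemma~\ref{lem:system}~\ref{it:sys:fit}, the
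system is proper.
\end{proof}

\subsection{When no node is $1$-low}\label{sec:main:nolow}

\subsubsection{Shared Assumptions and Lemmas}
From now on, no node is $1$-low. Let $U$ be the node of level one that contains
$s$. Since $\lambda(a,a')=0$, we may assume that $a\notin U$. Put
\[
 A:=\{v\in U:p(v)\ge0\},\qquad Y:=\{v\in U^c:p(v)\ge2\},
\]
and let $\calO$ be the union of the families $\calO_0(C)$ over the children $C$
of $U$. The members of $\calO$ are disjoint $0$-low nodes of level at least
two.

\begin{lemma}\label{lem:count}
We have $|A|-|\calO|+|Z|+|Y|\le m+1$.
\end{lemma}

\begin{proof}
For $t\ge1$ no node is $t$-low, so
$\sigma_t(D)=|\{v\in D:p(v)\ge t\}|\ge0$ for every node $D$. Apply
Lemma~\ref{lem:layer} to the children of $U$, and keep only the terms $t=0,1$.
With~\eqref{eq:cost}, this gives
\[
 |A|-|\calO|+|Z\cap U|\le c(U)+1.
\]
Apply it also to the nodes of level one other than $U$, and keep only the terms
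$t=1,2$. This gives
\[
 |Z\setminus U|+|Y|\le m-c(U).
\]
Add the two inequalities.
\end{proof}

\begin{lemma}\label{lem:neighbors}
Each $D\in\calO$ is disjoint from $A\cup Y$ and satisfies
$N(D)\subseteq A\cup Y$. No edge of $M$ is inside $A\cup Y$.
\end{lemma}

\begin{proof}
As $D$ is $0$-low and has level at least two, $p\le-2$ on $D$. A neighbor of
$D$ in $U$ lies in $A$ by Lemma~\ref{lem:low}~\ref{it:low:yes}. If $uv\in E$
with $v\in D$ and $u\notin U$, then $\lambda(u,v)=0$, and so
$p(u)\ge-p(v)\ge2$. Finally, an edge inside $A\cup Y$ either is inside $U$ or
has an end in $Y$. In both cases it has $h\ge2$, and so it is not in $M$.
\end{proof}

\subsubsection{Case with $\calO=\emptyset$}

\begin{lemma}\label{lem:caseempty}
If $\calO=\emptyset$, then $G$ has a separator of size at most $m+1$.
\end{lemma}

\begin{proof}
The set $X_U=A\cup(Z\setminus U)$ is a separator by
Lemma~\ref{lem:separator}. Its size is at most $m+1$ by
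Lemma~\ref{lem:count}.
\end{proof}

\subsubsection{Case with $\calO\ne\emptyset$ and $Z\not\subseteq U$}

\begin{lemma}\label{lem:caseout}
If $\calO\ne\emptyset$ and $Z\not\subseteq U$, then $(A\cup Y,\calO)$ is a
proper barrier system of surplus at most $m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neighbors}, this is a barrier system, and $M$ fits it. By
Lemma~\ref{lem:count}, its surplus is at most $m+1-|Z|\le m$. Its residue
contains $U^c\setminus Y$. By Lemma~\ref{lem:system}~\ref{it:sys:fit}, it
suffices to find an edge of $M$ inside $U^c\setminus Y$.

The set $U^c$ contains $a$ and a vertex of $Z$, and these are distinct. Only
one edge of $M$ leaves $U^c$, so $M$ has an edge inside $U^c$. Choose such an
edge $xy$ with $\ell:=\lambda(x,y)$ maximum. Suppose that one of its ends, say
$x$, is in $Y$. Since $h(xy)\le1$, we have $p(y)\le-1-2\ell$. The node $D$ of
level $\ell+1$ that contains $y$ is not $1$-low, and therefore $D\ne\{y\}$.
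Hence $M$ has an edge $x'y'$ inside $D$. But $D\subseteq U^c$ and
$\lambda(x',y')\ge\ell+1$, contrary to the choice of $xy$. So $xy$ is inside
$U^c\setminus Y$.
\end{proof}

\subsubsection{Case with $\calO\ne\emptyset$ and $Z\subseteq U$}
Assume now that $\calO\ne\emptyset$ and $Z\subseteq U$. Then $p\le0$ on $U^c$,
and $Y=\emptyset$. An edge $uv$ with $u\in U$ and $v\in U^c$ satisfies
$p(u)\ge-p(v)\ge0$, so $N(U^c)\subseteq A$. The set $U^c$ is odd, and exactly
one edge of $M$ leaves it. Put
\[
 \calO^*:=\calO\cup\{U^c\}.
\]
By Lemma~\ref{lem:neighbors}, $(A,\calO^*)$ is a barrier system, and $M$ fits
it. Let $R$ be its residue and $\sigma$ its surplus. Lemma~\ref{lem:count}
gives
\begin{equation}\label{eq:surplus}
 \sigma=|A|-|\calO|-1\le m-|Z|.
\end{equation}

\begin{lemma}\label{lem:casein}
If $Z\ne\emptyset$, then $G$ has a proper barrier system of surplus at most
$m$.
\end{lemma}

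\begin{proof}
Suppose first that no member of $\calO^*$ meets $S$. Since $p$ is odd on $S$,
we have $A\cap S\subseteq Z$, and so $S\subseteq R\cup Z$. Hence
$|R|\ge|S|-|Z|>m-|Z|\ge\sigma$, and $(A,\calO^*)$ is proper.

Suppose next that some $D\in\calO^*$ contains a vertex $x\in S$.

\begin{pclaim}\label{claim:big}
The set $D$ is not a singleton.
\end{pclaim}

\begin{proof}
If $D=U^c$, then $D$ also contains $a\in T$. Otherwise $D$ is a $0$-low node,
say of level $i$. As $p(x)$ is odd, $p(x)\le-1-2(i-1)$. If $D$ were $\{x\}$, it
would be $1$-low.
\end{proof}

By Claim~\ref{claim:big}, $M$ has an edge inside $D$. Since $|\calO^*|\ge2$,
the pair $(A,\calO^*\setminus\{D\})$ is a barrier system. Its surplus is
$\sigma+1\le m$ by~\eqref{eq:surplus}. The matching $M$ fits it, and its
residue contains $D$. By Lemma~\ref{lem:system}~\ref{it:sys:fit}, it is proper.
\end{proof}

The last case is the only one that uses the extremal choice of the potential.

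\begin{lemma}\label{lem:casezero}
If $Z=\emptyset$, then $(A,\calO^*)$ is a proper barrier system of surplus at
most $m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:surplus} and Lemma~\ref{lem:system}~\ref{it:sys:fit}, it suffices
to show that $ss'$ is inside $R$. Here $p\le0$ on $V$, so $p(s),p(s')\le-1$.
From $h(ss')=0$ we get $\lambda(s,s')\ge1$. Thus $s,s'\in U\setminus A$.

Suppose that $ss'$ is not inside $R$. Then one of its ends lies in some
$D\in\calO$. As $N(D)\subseteq A$, both ends lie in $D$. Let $i\ge2$ be the
level of $D$, and let $dd'$ be the edge of $M$ that leaves $D$, with $d\in D$.
Then $d'\in A$, so $p(d')=0$. Since $D$ is $0$-low,
\[
 0\le h(dd')=p(d)+2\lambda(d,d')\le p(d)+2(i-1)\le0.
\]
Hence $p(d)=-2(i-1)$. Both $p(d)$ and $p(d')$ are even, so $dd'$ is inside $T$.

Apply Lemma~\ref{lem:reroot} to $dd'$, where $j=2(i-1)\ge i$. For
$v\in\{s,s'\}$ we have $v\ne d$ and $\lambda(v,d)\ge i$. The resulting rooted
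potential therefore satisfies
\[
 p'(v)\ge p(v)-2(i-1)+2i=p(v)+2\qquad\text{for }v\in\{s,s'\}.
\]
This contradicts the choice of $(p,\calL)$.
\end{proof}

Lemmas~\ref{lem:caselow}, \ref{lem:caseempty}, \ref{lem:caseout},
\ref{lem:casein}, and~\ref{lem:casezero} cover all cases, and
Theorem~\ref{thm:main} is proved.

\begin{remark}\label{rem:elp}
Let $G$ be matching covered, that is, connected with every edge in a perfect
matching, and let $G$ have a non-trivial tight cut. Then $n\ge6$ and $G$ is
$2$-connected. Apply Theorem~\ref{thm:main} with $m=1$. A separator of size two
either leaves only even components, and is then a $2$-separation, or leaves two
odd components, and is then a barrier. In a proper barrier system of surplus at
most one, $B$ is a separator, so $|B|\ge2$. By parity, $G-B$ then has exactly
$|B|$ odd components, so $B$ is a non-trivial barrier. This is the theorem of
Edmonds, Lov\'asz, and Pulleyblank.
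\end{remark}

\section{Recognizing Graphs with a Bottleneck}\label{sec:alg}

The two lemmas of this section together prove Theorem~\ref{thm:complexity}.
They use the fact that maximum weight matchings can be computed in polynomial
time~\cite{Edmonds}.

\begin{lemma}
For fixed $m$, the existence of a bottleneck of porosity at most $m$ can be
decided in polynomial time.
\end{lemma}

\begin{proof}
If $n<2m+4$, examine all cuts. Otherwise Theorem~\ref{thm:main} applies.
Separators of size at most $m+1$ can be found by enumeration. We show that a
proper barrier system of surplus at most $m$ exists if and only if there are
$r\in\{0,\dots,m\}$ and disjoint sets $X$ and $Q$, each of $r+1$ vertices, such
that no matching of $H:=G-X-Q$ covers $L:=V(H)\setminus N(Q)$.

Given such a system $(B,\calO)$, let $r$ be its surplus. Choose $X$ within $B$
and $Q$ within the residue. The members of $\calO$ lie in $L$. A matching of
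$H$ that covers them uses at least $|\calO|$ vertices of $B\setminus X$, but
this set has only $|\calO|-1$ vertices.

Conversely, given $r$, $X$, and $Q$, Theorem~\ref{thm:tutte} yields a set
$Y\subseteq V(H)$ and more than $|Y|$ odd components of $H-Y$ that lie in $L$.
These have no neighbor in $Q$. Together with $B:=X\cup Y$, they form a barrier
system of surplus at most $r$. Its residue contains $Q$, so it is proper.

There are $O(n^{2m+2})$ choices of $X$ and $Q$. Each is tested by one maximum
weight matching computation, in which the weight of an edge is its number of
ends in $L$.
\end{proof}

\begin{lemma}
If $m$ is part of the input, the problem is NP-complete.
\end{lemma}

\begin{proof}
The porosity of a given cut can be computed in polynomial time, so the problem
is in NP. We reduce from the NP-complete problem of deciding whether a graph
$F$ has a clique of size $k$~\cite{Karp}. We may assume that $k\ge4$. Put
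$P:=V(F)$ and $I:=E(F)$. By adding isolated vertices, we may assume that
$|P|\ge2k+2+\binom k2$.

Let $W$ be a new set of $|P|+|I|-2k-2$ vertices. Define $G$ on $W\cup P\cup I$
as follows. The set $W\cup P$ is a clique, $I$ is independent, and each
$e\in I$ is adjacent to all of $W$ and to its two ends in $P$. Then
$n=2(|W|+k+1)$. Since $|W|\ge|I|$, the graph $G$ has a perfect matching. Put
\[
 m:=|W|+k-\binom k2.
\]
Then $0\le m\le|W|-2$ and $n\ge2m+4$. Every separator contains $W$, and so has
more than $m+1$ vertices. By Theorem~\ref{thm:main}, it suffices to show that
$F$ has a clique of size $k$ if and only if $G$ has a proper barrier system of
surplus at most $m$.

If $K$ is such a clique, let $B:=W\cup K$, and let $\calO$ consist of the
singletons $\{e\}$ for the edges $e$ of $F[K]$. The surplus is $m$, and the
residue has $m+2$ vertices.

Conversely, let $(B,\calO)$ be proper, with surplus at most $m$ and residue
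$R$. Put $q:=|\calO|$ and $j:=|B\cap P|$. By Lemma~\ref{lem:system}, $B$ is a
separator, so $W\subseteq B$. Also $\delta(R)$ is a bottleneck, so $G$ has an
edge inside $R$, and hence $R$ meets $P$. As $P$ is a clique of $G$, the members
of $\calO$ lie in $I$. Their elements are edges of $F[B\cap P]$. Thus
$1\le q\le\binom j2$, and $j\ge2$. Properness gives $n\ge|B|+q+|R|>2|B|$, so
$j\le k$. Finally, $|W|+j-q\le|B|-q\le m$ gives
\[
 \binom j2-j\ge q-j\ge\binom k2-k.
\]
The function $\binom j2-j$ is strictly increasing for $j\ge2$. Therefore $j=k$
and $q=\binom k2$, and $B\cap P$ is a clique of $F$ of size $k$.
\end{proof}

\end{document}
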